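# Linear stability for the Stefan problem with variable surface energy: a proof by the law of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prüss, Simonett and Wilke determined the linear stability of the equilibria of the two-phase Stefan problem with temperature-dependent surface tension. In particular, they showed that several equal spheres are unstable unless kinetic undercooling is absent and the surface heat capacity is large. We give a short proof of their full linear stability theorem. One identity shows that the linearization is symmetric on the perturbations that preserve energy. The number of unstable eigenvalues is therefore the index of an explicit diagonal quadratic form on a hyperplane.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain. Let $\Omega_1$ be a union of $m\ge 1$ balls of radius $R$ whose closures are disjoint and lie in $\Omega$. Put $\Gamma=\partial\Omega_1$ and $\Omega_2=\Omega\setminus\overline{\Omega}_1$. The normal $\nu$ on $\Gamma$ points out of $\Omega_1$, and $[\![f]\!]=f_2-f_1$ is the jump across $\Gamma$.

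The free energies $\psi_1,\psi_2$ and the surface tension $\sigma$ are $C^3$ functions of the temperature $u$. The internal energies and heat capacities are
$$\epsilon_i=\psi_i-u\psi_i',\qquad \epsilon_\Gamma=\sigma-u\sigma',\qquad \kappa_i=\epsilon_i',\qquad \kappa_\Gamma=\epsilon_\Gamma'.$$
A constant temperature $u$ and the interface $\Gamma$ form an equilibrium if
$$[\![\psi(u)]\!]=(n-1)\sigma(u)/R. \tag{1}$$
These equilibria form a manifold $\mathcal E$, parametrized by $u$ and the $m$ centres. Their total energy is
$$\mathsf E_e(u)=\epsilon_1(u)|\Omega_1|+\epsilon_2(u)|\Omega_2|+\epsilon_\Gamma(u)|\Gamma|,$$
where $R=R(u)$ is given by (1).

Fix an equilibrium and evaluate all coefficients there. The heat capacity $\kappa$ and the conductivity $d$ are positive constants in each phase. The numbers $u,\sigma,\kappa_\Gamma$ and the surface conductivity $d_\Gamma$ are positive, and $\gamma\ge0$ is the coefficient of kinetic undercooling. Set
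$$l=[\![\psi']\!]-\frac{(n-1)\sigma'}R,\qquad a=\frac{(n-1)\sigma}{ul^2R^2},\qquad \eta=a\kappa_\Gamma,\qquad \zeta=\eta+\frac a{|\Gamma|}\int_\Omega\kappa .$$
As in [PSW], **we assume that $l\ne0$, and that $\eta\ne1$ if $\gamma=0$.** Note that $\zeta>\eta$.

Let $v$ and $\theta$ be the perturbations of the bulk and surface temperature, and let $\rho$ be the normal displacement of $\Gamma$. We rescale by putting
$$h=ul\rho,\qquad g=\frac{\gamma}{ul^2},\qquad S=-\frac{\sigma}{ul^2}\Delta_\Gamma-a .$$
The linearized problem [PSW, (4.1)] becomes
$$
\begin{aligned}
\kappa\,\partial_tv&=d\Delta v &&\text{in }\Omega\setminus\Gamma,\\
\partial_t(\kappa_\Gamma\theta+h)&=d_\Gamma\Delta_\Gamma\theta+[\![d\partial_\nu v]\!] &&\text{on }\Gamma,\\
g\,\partial_th&=\theta-Sh &&\text{on }\Gamma,
\end{aligned}\tag{2}
$$
with the boundary conditions
$$v_1=v_2=\theta\ \text{ on }\Gamma,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega. \tag{3}$$
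The operator $S$ is diagonal in spherical harmonics. It equals $-a$ on the $m$-dimensional space of locally constant functions. It vanishes on the $mn$-dimensional space of harmonics of degree one, and it is positive in all higher degrees.

Write (2) as $\partial_tz+Lz=0$, where $z=(v,\theta,h)$. The base space is
$$L_p(\Omega)\times W^r_p(\Gamma)\times W^s_p(\Gamma),\qquad 1<p<\infty,\quad -\tfrac1p\le r\le1-\tfrac1p,\quad r\le s\le r+2 .$$
The domain of $L$ consists of those $z\in W^2_p(\Omega\setminus\Gamma)\times W_p^{2+r}(\Gamma)\times W_p^{2+s}(\Gamma)$ that satisfy (3).

If $g=0$, the last line of (2) is the constraint $\theta=Sh$, which we impose on both spaces. Then $\kappa_\Gamma\theta+h=(1+\kappa_\Gamma S)h$. The eigenvalues of $1+\kappa_\Gamma S$ are $1-\eta\neq0$ and numbers $\ge1$, so this operator is invertible and (2) still determines $\partial_tz$. In both cases the eigenvalue problem for $-L$ is exactly [PSW, (4.7)]; see also Section 6.3.

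An eigenvalue $\mu$ is *semisimple* if $\ker(L-\mu)^2=\ker(L-\mu)$.

**Theorem.**

**(a)** $\mathsf E_e'(u)=(\zeta-1)|\Gamma|/a$.

**(b)** $\ker L$ has dimension $mn+1$ and is the tangent space of $\mathcal E$.

**(c)** All eigenvalues of $L$ are real. Every nonzero eigenvalue is semisimple, and $0$ is semisimple if $\zeta\ne1$.

**(d)** If $\gamma=0$ and $\eta>1$, then $-L$ has no positive eigenvalue. In all other cases the number of positive eigenvalues of $-L$, counted with multiplicity, is $m$ if $\zeta>1$ and $m-1$ if $\zeta\le1$.

This contains all seven assertions of [PSW, Theorem 4.3], under the same hypotheses. Part (a) is their (i), part (b) is (ii) and (vii), part (c) contains (iii), and parts (c) and (d) give (iv)–(vi).

### Previous work

For constant surface tension, Prüss and Simonett [PS08] treated one sphere, and Prüss, Simonett and Zacher [PSZ] treated several. The result with surface heat capacity is due to Prüss, Simonett and Wilke [PSW]. I know of no simpler proof of it than theirs.

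Their proof uses an energy identity for the stable connected case. For instability, it eliminates the temperature by means of a parameter-dependent Dirichlet-to-Neumann operator and a surface resolvent. This produces a family of operators on $\Gamma$ that depends nonlinearly on the spectral parameter $\lambda$. The authors compute a singular limit as $\lambda\to0$, estimate the family as $\lambda\to\infty$, and count eigenvalue crossings in between. The case $\gamma=0$, $\eta>1$ needs a separate argument, and (ii), (iii) and (vii) are taken from [PSZ]. The crossing method is also used in later work on related problems, for example [PShW, PS16].

### What is new

The proof below replaces this analysis by the identity in Lemma 1. It needs no Dirichlet-to-Neumann operator, no operator family, no limits in $\lambda$ and no crossing argument. The same identity gives reality, semisimplicity and the exact count, with or without undercooling, and also at $\zeta=1$.

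The outside tools are basic Sobolev space theory, the spectral theorem for a compact self-adjoint operator, and elliptic regularity for the Laplacian. No result of [PSW] or [PSZ] is used. Section 6 gives two further consequences: the algebraic multiplicity of $0$ at $\zeta=1$ for every $m$, and a proof of a remark stated without proof in [PSW].

The underlying ideas are classical. Symmetrizing a conserved flow by an inner product of $H^{-1}$ type is familiar for the Cahn–Hilliard and phase-field equations [BF] and for surface diffusion [GIK]. To my knowledge, a variational approach to the growing mode of one circle with constant surface tension appears in [HG]. The passage to a hyperplane in Lemma 3 is a special case of the theory of restricted quadratic forms [M]. The contribution here is a choice of space and inner product that covers surface heat capacity and both forms of the Gibbs–Thomson law.

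This paper concerns the linear stability theorem. In [PSW, §§5–6] it is combined with the general theory of quasilinear parabolic equations to study the nonlinear flow. We do not reprove that part.

## 2. The identity

All spaces are complex, and forms are linear in the first argument. We write $(\cdot,\cdot)$ and $|\cdot|_\Gamma$ for the inner product and norm of $L_2(\Gamma)$. The same brackets denote the $H^{-1}$–$H^1$ pairing on $\Gamma$. For a form $Q$ we abbreviate $Q(z)=Q(z,z)$.

Let
$$V=\{w\in H^1(\Omega):w|_\Gamma\in H^1(\Gamma)\},\qquad D(v,w)=\int_\Omega d\,\nabla v\cdot\nabla\bar w+d_\Gamma(\nabla_\Gamma v,\nabla_\Gamma w).$$
By the Poincaré and trace inequalities, $D$ is an equivalent inner product on $V_0=\{w\in V:\int_\Omega w=0\}$. By Rellich's theorem, $V$ embeds compactly in $L_2(\Omega)\times L_2(\Gamma)$.

If $g>0$, let $X=L_2(\Omega)\times L_2(\Gamma)\times H^1(\Gamma)$. If $g=0$, let $X$ be the closed subspace of this product on which $\theta=Sh$. For $z=(v,\theta,h)\in X$ put
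$$b=\kappa_\Gamma\theta+h .$$
We will use the following coordinates.

> **(C)** If $g>0$, then $z\mapsto(v,b,h)$ is a bijection of $X$ onto $L_2(\Omega)\times L_2(\Gamma)\times H^1(\Gamma)$. If $g=0$, then $z\mapsto(v,b)$ is a bijection of $X$ onto $L_2(\Omega)\times L_2(\Gamma)$.

The first statement is obvious. The second holds because $1+\kappa_\Gamma S:H^2(\Gamma)\to L_2(\Gamma)$ is invertible.

Define the linearized energy density, the total energy and the hyperplane of zero energy by
$$e_z(w)=\int_\Omega\kappa v\bar w+(b,w)\quad(w\in V),\qquad E(z)=e_z(1),\qquad W=\ker E\subset X .$$
By Green's formula, the weak form of $Lz=f$, where $f=(v_f,\theta_f,h_f)$, is
$$v\in V,\quad v|_\Gamma=\theta,\qquad D(v,w)=e_f(w)\ \text{ for all }w\in V,\qquad Sh-\theta=gh_f. \tag{4}$$
From now on, $Lz=f$ means (4) with $z,f\in X$. Elliptic regularity shows that this changes neither eigenvectors nor generalized eigenvectors; the details are in Section 5. Taking $w=1$ in (4) gives conservation of energy:
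$$\operatorname{ran}L\subset W. \tag{5}$$

For $z\in W$ the functional $e_z$ vanishes on constants. By the Riesz theorem there is a unique $\phi_z\in V_0$ with
$$D(\phi_z,w)=e_z(w)\quad\text{for all }w\in V,$$
and the map $z\mapsto\phi_z$ is linear and bounded. Define bounded Hermitian forms by
$$
\begin{aligned}
Q(z,z')&=\int_\Omega\kappa v\bar v'+\kappa_\Gamma(\theta,\theta')+(Sh,h')&&\text{on }X,\\
B(z,z')&=D(\phi_z,\phi_{z'})+g(h,h')&&\text{on }W .
\end{aligned}
$$
Up to a negative factor, $Q$ is the second variation of the entropy at fixed energy [PSW, §2], although we do not need this fact.

**Lemma 1.** *Let $z\in X$ and $f\in W$. Then $Lz=f$ if and only if*
$$Q(z,z')=B(f,z')\quad\text{for all }z'\in W .$$

*Proof.* The definition of $\phi_{z'}$ gives $D(\phi_f,\phi_{z'})=\int_\Omega\kappa\phi_f\bar v'+(\phi_f,b')$. Since $\kappa_\Gamma\theta'=b'-h'$, we obtain
$$Q(z,z')-B(f,z')=\int_\Omega\kappa(v-\phi_f)\bar v'+(\theta-\phi_f,b')+(Sh-\theta-gh_f,h').$$
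If $g=0$, then $Sh-\theta-gh_f=0$ by the definition of $X$. If $g>0$, then $h'$ is a free variable by (C). In both cases $(v',b')$ is restricted only by $\int_\Omega\kappa v'+\int_\Gamma b'=0$. Hence the expression vanishes for all $z'\in W$ exactly when, for some constant $c$,
$$v=\phi_f+c\ \text{ in }\Omega,\qquad \theta=\phi_f+c\ \text{ on }\Gamma,\qquad Sh-\theta=gh_f .$$
This is (4). ∎

## 3. The nonzero eigenvalues

For a subspace $Y\subset X$, let $\operatorname{ind}Y$ be the largest dimension of a subspace of $Y$ on which $Q$ is negative definite. If $Q$ is diagonal on $Y$, this is the number of negative coefficients, because a negative definite subspace projects injectively into the span of the negative directions. This is Sylvester's law of inertia.

**Lemma 2.** *The nonzero eigenvalues of $L$ are real and semisimple. Exactly $\operatorname{ind}W$ of them, counted with multiplicity, are negative.*

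*Proof.* The form $B$ has two properties.

First, *$B$ is positive definite.* If $B(z)=0$, then $e_z=0$ and $gh=0$. Testing $e_z$ with $C_c^\infty(\Omega\setminus\Gamma)$ gives $v=0$. Testing with $C_c^\infty(\Omega)$ then gives $b=0$. So $z=0$ by (C).

Second, *if $z_i\rightharpoonup0$ in $W$, then $|h_i|_\Gamma\to0$ and $B(z_i)\to0$.* Indeed, Rellich's theorem gives $h_i\to0$ in $L_2(\Gamma)$ and $\phi_{z_i}\to0$ in $L_2(\Omega)\times L_2(\Gamma)$. Hence $B(z_i)=e_{z_i}(\phi_{z_i})+g|h_i|_\Gamma^2\to0$.

Now $\|z\|^2=Q(z)+2a|h|_\Gamma^2$ defines an equivalent norm on $X$. We claim that there is $t>0$ with $Q(z)+tB(z)\ge\frac12\|z\|^2$ on $W$. Otherwise there are $z_i\in W$ with
$$\|z_i\|=1,\qquad Q(z_i)+i\,B(z_i)<\tfrac12\qquad(i=1,2,\dots).$$
Since $Q$ is bounded, $B(z_i)\to0$. Along a subsequence $z_i\rightharpoonup z$, and $B(z)=\lim B(z_i,z)=0$ by Cauchy–Schwarz. Thus $z=0$, and $Q(z_i)=1-2a|h_i|_\Gamma^2\to1$. This is a contradiction.

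Give $W$ the inner product $Q+tB$, and let $K$ be the operator that represents $B$. It is self-adjoint, positive and injective. The second property says that $K^{1/2}$ is compact, so $K$ is compact. Hence $W$ has an orthonormal basis $(y_j)$ with $Ky_j=\beta_jy_j$ and $0<\beta_j\to0$. Put $\mu_j=\beta_j^{-1}-t$.

By Lemma 1, for $z\in W$ the equation $Lz=\mu z$ is equivalent to $z=(\mu+t)Kz$. By (5), every eigenvector with $\mu\ne0$ lies in $W$. So the nonzero eigenvalues of $L$ are the nonzero $\mu_j$, and the corresponding $y_j$ span the eigenspaces. Moreover,
$$Q\Big(\sum c_jy_j\Big)=\sum\mu_j\beta_j|c_j|^2,\qquad B\Big(\sum c_jy_j\Big)=\sum\beta_j|c_j|^2. \tag{6}$$
Thus exactly $\operatorname{ind}W$ of the $\mu_j$ are negative.

Finally, suppose that $(L-\mu)x=z$ and $(L-\mu)z=0$, with $\mu\neq0$ real. Then $z,x\in W$ by (5). Two applications of Lemma 1 give
$$B(z)=(Q-\mu B)(x,z)=\overline{(Q-\mu B)(z,x)}=0 .$$
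So $z=0$. ∎

It remains to compute $\operatorname{ind}W$. Let
$$z_*=(1,\,1,\,-1/a).$$
Since $S(-1/a)=1$, we have $z_*\in X$ and
$$Q(z,z_*)=E(z)\quad(z\in X),\qquad Q(z_*)=\int_\Omega\kappa+\kappa_\Gamma|\Gamma|-\frac{|\Gamma|}a=(\zeta-1)\frac{|\Gamma|}a. \tag{7}$$

**Lemma 3.** *Let $k=0$ if $g=0$ and $\eta>1$, and let $k=m$ otherwise. Then $\operatorname{ind}W=k$ if $\zeta>1$, and $\operatorname{ind}W=m-1$ if $\zeta\le1$.*

*Proof.* Let $h_j$ be the coefficients of $h$ in an orthonormal eigenbasis of $S$, with eigenvalues $s_j$. On $X$ we have
$$
Q(z)=\int_\Omega\kappa|v|^2+
\begin{cases}
\kappa_\Gamma|\theta|_\Gamma^2+\sum_j s_j|h_j|^2&\text{if }g>0,\\[3pt]
\sum_j s_j(1+\kappa_\Gamma s_j)|h_j|^2&\text{if }g=0 .
\end{cases}
$$
Only the $m$ modes with $s_j=-a$ can have a negative coefficient. That coefficient is $-a$ if $g>0$, and $a(\eta-1)$ if $g=0$. Hence $\operatorname{ind}X=k$. Since $W$ is a hyperplane, $k-1\le\operatorname{ind}W\le k$.

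Suppose $\zeta>1$, so that $Q(z_*)>0$. By (7), the map $\Pi z=z-E(z)z_*/Q(z_*)$ takes $X$ into $W$, and
$$Q(\Pi z)=Q(z)-|E(z)|^2/Q(z_*)\le Q(z).$$
So $\Pi$ maps a negative definite subspace injectively onto a negative definite subspace of $W$. Thus $\operatorname{ind}W=k$.

Suppose $\zeta\le1$. Then $\eta<1$, so $k=m$. Assume that $Q$ is negative definite on an $m$-dimensional subspace $U\subset W$. Then $X=U\oplus U^\perp$, where $U^\perp$ is the $Q$-orthogonal complement, and $Q\ge0$ on $U^\perp$ because $\operatorname{ind}X=m$. By (7), $z_*\in U^\perp$ and $Q(z_*)\le0$. Cauchy–Schwarz on $U^\perp$ shows that $E=Q(\cdot,z_*)$ vanishes there. It also vanishes on $U$, hence on all of $X$, which is false. Thus $\operatorname{ind}W=m-1$. ∎

Lemmas 2 and 3 prove (d), and they prove (c) for nonzero eigenvalues. They also explain why a large surface heat capacity stabilizes several spheres. Without undercooling, a change of radius forces a change of surface temperature, and this turns the coefficient $-a$ into $-a+\kappa_\Gamma a^2$.

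## 4. The eigenvalue zero and the equilibria

**The kernel.** If $Lz=0$, then (4) gives $D(v,v)=0$. So $v$ and $\theta$ equal one constant $c$, and $Sh=c$. Conversely, every such $z$ satisfies $Lz=0$. Thus
$$\ker L=\mathbb Cz_*\oplus T,\qquad T=\{(0,0,h):Sh=0\},$$
and $\dim\ker L=mn+1$. Note that $T\subset W$, and that $Q(x,\tau)=0$ for all $x\in X$ and $\tau\in T$.

**End of the proof of (c).** Let $\zeta\ne1$, and suppose $Lx=z=cz_*+\tau$ with $\tau\in T$. By (5) and (7), $0=E(z)=cQ(z_*)$, so $c=0$. Lemma 1 then gives $B(z)=Q(x,\tau)=0$. Hence $z=0$, and $0$ is semisimple.

**Proof of (b).** Differentiating (1) gives $l+(n-1)\sigma R'/R^2=0$, that is,
$$ul\,R'(u)=-1/a. \tag{8}$$
So varying $u$ along $\mathcal E$ gives the tangent vector $(1,1,ulR')=z_*$. Moving one centre with velocity $\xi$ gives $h=ul\,\xi\cdot\nu$ on that sphere and $h=0$ on the others. These vectors span $T$. Hence $\ker L$ is the (complexified) tangent space of $\mathcal E$.

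**Proof of (a).** We have $\partial_R|\Omega_1|=|\Gamma|=-\partial_R|\Omega_2|$ and $\partial_R|\Gamma|=(n-1)|\Gamma|/R$. Therefore
$$\mathsf E_e'(u)=\int_\Omega\kappa+\kappa_\Gamma|\Gamma|+\Big(\frac{n-1}R\epsilon_\Gamma-[\![\epsilon]\!]\Big)|\Gamma|R' .$$
By (1), the expression in parentheses equals $ul$. Now (8) and (7) give $\mathsf E_e'(u)=(\zeta-1)|\Gamma|/a$.

## 5. Weak and strong eigenvectors agree

We now justify the use of (4). We need the following standard regularity facts [ADN; G, Chapter 2], valid for $1<q<\infty$.

- On $\Gamma$, a solution of $(\Delta_\Gamma+c)y=F$, with $c$ constant, has two more Sobolev derivatives than $F$.
- Near a smooth boundary, $\Delta v\in W_q^{j-2}$ and Dirichlet data in $W_q^{j-1/q}$ give $v\in W^j_q$, for $j\ge2$.
- In the interior, and near a $C^2$ boundary with zero Neumann data, $\Delta v\in L_q$ gives $v\in W^2_q$.

Call $z$ *regular* if (3) holds, $\theta$ and $h$ are smooth, $v$ is smooth near $\Gamma$ up to each side, and $v\in W^2_q(\Omega\setminus\Gamma)$ for all $q<\infty$. If $g=0$, we also require $\theta=Sh$. A regular $z$ lies in the domain of $L$ in the sense of Section 1, for all $p,r,s$, and also in the sense of (4). By Green's formula the two meanings of $Lz$ agree.

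By induction along a Jordan chain, it suffices to show: *if $(L-\mu)z=f$ in either sense and $f$ is regular, then $z$ is regular.* The equations are
$$
\begin{aligned}
-d\Delta v&=\kappa(\mu v+v_f),\\
-d_\Gamma\Delta_\Gamma\theta&=[\![d\partial_\nu v]\!]+\mu(\kappa_\Gamma\theta+h)+\kappa_\Gamma\theta_f+h_f,\\
(S-g\mu)h&=\theta+gh_f .
\end{aligned}\tag{9}
$$

For a weak solution, testing (4) away from $\Gamma$ gives the first line and the Neumann condition. So $\Delta v\in L_2$ in each phase, and the normal derivatives on $\Gamma$ exist in $H^{-1/2}(\Gamma)$. Green's formula then gives the second line in the sense of distributions. Hence $\theta\in H^{3/2}(\Gamma)$, and so $v\in H^2(\Omega\setminus\Gamma)$. In either sense, therefore, (3) and (9) hold with $v\in W^2_q(\Omega\setminus\Gamma)$ for some $q>1$.

Suppose that $v\in W^j_q$ on each side near $\Gamma$, where $j\ge2$. Then $\theta\in W_q^{j-1/q}$ and $[\![d\partial_\nu v]\!]\in W_q^{j-1-1/q}$. The third, second and first lines of (9) give, in turn,
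$$h\in W_q^{j+2-1/q},\qquad\theta\in W_q^{j+1-1/q},\qquad v\in W_q^{j+1}\ \text{ on each side near }\Gamma .$$
By induction, $\theta$ and $h$ are smooth, and $v$ is smooth up to $\Gamma$. Away from $\Gamma$, the first line of (9), Sobolev embedding and the third fact above raise $q$ to any finite value in finitely many steps. So $z$ is regular.

This completes the proof of the Theorem. ∎

## 6. Complements

### 6.1. The critical case

*If $\zeta=1$, the eigenvalue $0$ has algebraic multiplicity $mn+2$.* For one sphere, compare [PS08] and [PSW, Remark 4.4(c)].

In this case $\ker L\subset W$ by (7). Let $f\in z_*+T$ be the element that is $B$-orthogonal to $T$. By Lemma 1, $\operatorname{ran}L$ is $B$-orthogonal to $T$. Hence $\ker L\cap\operatorname{ran}L\subset\mathbb Cf$.

Choose $x_0\in X$ with $E(x_0)=B(f)$. The functional $B(f,\cdot)-Q(x_0,\cdot)$ on $W$ vanishes on $T$ and on $f$, hence on $\ker L=\ker(I-tK)$. The operator $I-tK$ represents $Q$ on $W$. By the Fredholm alternative, the functional equals $Q(x_1,\cdot)$ for some $x_1\in W$. Lemma 1 gives $L(x_0+x_1)=f$.

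Every solution of $Lx=f$ satisfies $E(x)=Q(x,f)=B(f)\ne0$, so it is not in $\operatorname{ran}L$. There is therefore exactly one nontrivial Jordan block, and it has size two.

### 6.2. Growth rates

By (6), the positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $-L$ satisfy
$$\lambda_j=\max_{\substack{U\subset W\\ \dim U=j}}\ \min_{0\ne z\in U}\frac{-Q(z)}{B(z)} .$$
Let $\gamma=0$, and let $\kappa_\Gamma\uparrow1/a$ with the other coefficients fixed. In the coordinates $(v,b)$, neither $W$ nor $B$ depends on $\kappa_\Gamma$. Take for $U$ the $m$-dimensional subspace of $W$ on which $v$ is constant and $b$ is locally constant. There $h=b/(1-\eta)$, so
$$Q(z)=\int_\Omega\kappa|v|^2-\frac a{1-\eta}|b|_\Gamma^2 .$$
Hence $\lambda_m\ge c/(1-\eta)-C$, with constants $c,C>0$ independent of $\kappa_\Gamma$. Thus all positive eigenvalues tend to infinity as $\eta\uparrow1$. This is stated without proof in [PSW, Remark 4.4(e)].

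### 6.3. The extended operator for $\gamma=0$

For their maximal regularity result, the authors of [PSW] extend $L$ to an operator $L_0$ on the whole product space, without the constraint $\theta=Sh$. With $G=(1+\kappa_\Gamma S)^{-1}$, its surface equations [PSW, (4.4), (4.5)] read
$$\partial_th=G\big(d_\Gamma\Delta_\Gamma Sh+[\![d\partial_\nu v]\!]\big),\qquad \partial_t\theta=SG\big(d_\Gamma\Delta_\Gamma\theta+[\![d\partial_\nu v]\!]\big).$$
The defect $\delta=\theta-Sh$ therefore satisfies $\partial_t\delta=d_\Gamma SG\Delta_\Gamma\delta$. The operator on the right vanishes on harmonics of degree zero and one, and it is negative in higher degrees.

So every generalized eigenvector of $-L_0$ for an eigenvalue outside $(-\infty,0]$ has $\delta=0$, and is a generalized eigenvector of $-L$. The reality of the eigenvalues and the count in (d) thus hold for $L_0$ as well. The assertions about the kernel require the constraint, as in [PSW, (4.7)], because $(0,0,1)$ lies in $\ker L_0$ but violates the Gibbs–Thomson law.
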